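\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\prf}{\operatorname{prf}}
\newcommand{\ic}{\operatorname{ic}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{krule}[theorem]{Kernelization Rule}
\newtheorem{remark}[theorem]{Remark}

\title{A Near-Quadratic Kernel for Minimum Profile\\ above the Number of Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The profile $\prf(G)$ of a graph $G=(V,E)$ is the minimum of
$\sum_{v\in V}(\pi(v)-\min_{u\in N[v]}\pi(u))$ over all bijections
$\pi:V\to\{1,\dots,|V|\}$. It equals the least number of edges in an
interval supergraph of $G$. Gutin, Szeider and Yeo found a linear
kernel for deciding whether a connected graph has profile at most
$|V|-1+k$. We study the stronger parameterization $\prf(G)\le |E|+k$,
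also known as Interval Completion. The smallest kernels known for it
have $O(k^{36})$ vertices, or $\widetilde O(k^{18})$ vertices if
randomization is allowed. We give a deterministic kernel with
$O(k^2\log k)$ vertices that does not increase the parameter. For
co-bipartite graphs we obtain a kernel with $4k$ vertices.
\end{abstract}

\section{Introduction}

An instance of a parameterized problem consists of an input $I$ and an
integer parameter $k$. The problem is \emph{fixed-parameter tractable
(FPT)} if it can be solved in time $f(k)|I|^{O(1)}$ for a computable
$f$. A \emph{kernelization} is a polynomial-time algorithm that replaces
$(I,k)$ by an equivalent instance, the \emph{kernel}, whose size and
parameter are bounded in terms of $k$.

For a graph $G=(V,E)$ and a set $X\subseteq V$, we write $N(X)$ for the
set of vertices outside $X$ with a neighbor in $X$, and
$N[X]=N(X)\cup X$. An \emph{ordering} $\pi$ numbers the vertices from
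$1$ to $|V|$, and its \emph{profile} is
$\sum_{v\in V}(\pi(v)-\min_{u\in N[v]}\pi(u))$. The least profile of an
ordering is denoted by $\prf(G)$. This number is closely related to
\emph{interval graphs}, the intersection graphs of intervals on a line.

\begin{theorem}[\cite{Bil}]\label{bil}
The least number of edges in an interval supergraph of $G$ is $\prf(G)$.
\end{theorem}

Hence $\prf(G)\ge|E|$, and $\prf(G)\ge |V|-1$ if $G$ is connected.
Gutin, Szeider and Yeo \cite{GSY} considered the parameterizations above
these two bounds.

\begin{quote}
\textbf{Profile Above Vertex Guaranteed Value} (PAVGV)\\
\emph{Instance:} A connected graph $G=(V,E)$.
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\prf(G)\le |V|-1+k$?
\end{quote}

\begin{quote}
\textbf{Profile Above Guaranteed Value} (PAGV)\\
\emph{Instance:} A graph $G=(V,E)$.
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\prf(G)\le |E|+k$?
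\end{quote}

Their main theorem gives a kernel for PAVGV with $12k+6$ vertices, in
which the vertices of degree $1$ carry weights. Only graphs that are
within $k$ edges of a tree can be yes-instances of PAVGV. The parameter
of PAGV is smaller by $|E|-|V|+1$, and its yes-instances can be
arbitrarily dense. The complexity of PAGV was left open in \cite{GSY}.

By Theorem~\ref{bil}, PAGV asks whether adding at most $k$ edges makes
$G$ an interval graph, and it is usually called Interval Completion.
Villanger, Heggernes, Paul and Telle \cite{VHPT} proved that it is FPT.
Cao \cite{Cao} solved it in time $O(6^k(|V|+|E|))$, and Bliznets, Fomin,
Pilipczuk and Pilipczuk \cite{BFPP} in time $k^{O(\sqrt k)}|V|^{O(1)}$.
The existence of a polynomial kernel remained open for much longer (see
\cite{CDFG}), although completion to chordal graphs has a kernel with
$O(k^2)$ vertices \cite{NSS} and completion to proper interval graphs has
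one with $O(k^3)$ vertices \cite{BP}. The question was recently settled
by Sheng, Bai and Xiao \cite{SBX}. They reduce PAGV to Odd Cycle
Transversal with the same parameter, apply the kernels of \cite{KW,KK},
and reduce back. The result is a deterministic kernel with $O(k^{36})$
vertices and parameter $O(k^{48})$, or a randomized kernel with
$\widetilde O(k^{18})$ vertices and parameter $\widetilde O(k^{24})$.

We prove that PAGV has a deterministic kernel with $O(k^2\log k)$
vertices and parameter at most $k$ (Corollary~\ref{main}). The kernel is
an unweighted graph, obtained from the input by deleting vertices,
contracting edges and adding edges. We do not obtain a linear kernel in
general, so for the narrower problem PAVGV the bound of \cite{GSY}
remains the smaller one. We do obtain a linear kernel for PAGV on
co-bipartite graphs (Theorem~\ref{cobip}), where the previous bound was
$O(k^2)$ \cite{BP}.

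Our starting point is the characterization of the optimum in \cite{SBX}.
We use it to justify exchange arguments in the input graph, and we need
no kernel for Odd Cycle Transversal. From an approximate solution with
$t$ added edges we cut the line into $O(t)$ pieces. Section~\ref{longsec}
deals with the intervals that run from one piece to another, and
Section~\ref{shortsec} with those inside a piece. The idea of shortening
a regular part of the graph while keeping the size of its smallest
separator appears in \cite{BP}, and for chains of bridges in \cite{GSY}.

\section{Preliminary Results}

Put $\ic(G)=\prf(G)-|E|$. A \emph{model} of $G$ assigns a closed interval
$[l(v),r(v)]$ to each vertex $v$ so that the intervals of adjacent
vertices meet. A non-edge whose two intervals meet is a \emph{fill edge}.
By Theorem~\ref{bil}, $\ic(G)$ is the least number of fill edges in a
model. Hence deleting a vertex or contracting an edge does not increase
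$\ic$, and adding an edge decreases it by at most one.

A \emph{pair} always means an ordered pair of distinct non-adjacent
vertices. Pairs $(u,v)$ and $(u',v')$ are \emph{linked} if $u'\in N[u]$
and $v'\in N[v]$. A \emph{signing} gives each pair a value
$\sigma(u,v)=-\sigma(v,u)\in\{-1,0,1\}$ so that there is no
\emph{conflict}, that is, no two linked pairs with values $1$ and $-1$.
Its \emph{cost} is the number of non-edges on which it vanishes. Whenever
we assign a value to a pair, the reversed pair receives the opposite
value. Statements about $\sigma$ on a set $X\times Y$ refer to the pairs
in that set.

Every model defines a signing, which vanishes on the fill edges and has
$\sigma(u,v)=1$ if $r(u)<l(v)$. Indeed, if $\sigma(u,v)=1$ and
$\sigma(u',v')=-1$, and if the intervals of $u,u'$ meet and those of
$v,v'$ meet, then $r(u)<l(v)\le r(v')<l(u')\le r(u)$, which is absurd.

Part (i) of the next theorem is the main result of \cite{SBX} in our
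notation. As we also need (ii) and (iii), we include a short version of
their proof, which uses pivoting in the manner of \cite{ACN}.

\begin{theorem}\label{sign}
(i) The minimum cost of a signing of $G$ is $\ic(G)$.

(ii) A signing of cost $c$ can be turned in polynomial time into a model
with at most $c$ fill edges.

(iii) If a signing of minimum cost vanishes on a non-edge $wz$, then
$\ic(G+wz)=\ic(G)-1$.
\end{theorem}

\begin{proof}
The function $g(S)=|\{v: N[v]\subseteq S\}|$ is supermodular. For a
tournament $T$ on $V$ with out-neighborhoods $T(u)$, let
$g(T)=\sum_u g(T(u))$. If $T$ is transitive, with ordering $\pi$, then
the intervals $[\min_{u\in N[v]}\pi(u),\pi(v)]$ form a model in which $u$
lies to the left of $v$ exactly when $N[v]\subseteq T(u)$. This model has
$\overline m-g(T)$ fill edges, where $\overline m$ is the number of
non-edges.

Let $\sigma$ have cost $c$. Draw an arc from $u$ to $w$ whenever
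$\sigma(u,v)=1$ for some $v\in N[w]$. There are no loops, and two
opposite arcs would give a conflict. So these arcs extend to a tournament
$T$, and $g(T)\ge\overline m-c$.

Let $T^x$ arise from $T$ by directing all arcs between in-neighbors and
out-neighbors of $x$ towards the out-neighbors. Then
\begin{multline*}
\sum_x\bigl(g(T^x)-g(T)\bigr)\\
=\sum_{u\to x}\bigl(g(T(u)\cup T(x))+g(T(u)\cap T(x))
-g(T(u))-g(T(x))\bigr)\ge0 .
\end{multline*}
Only arcs on directed triangles through $x$ are reversed in $T^x$. Hence,
unless $T$ is transitive, some $x$ on a directed cycle has
$g(T^x)\ge g(T)$. In $T^x$ the vertex $x$ lies on no directed cycle, and
a vertex on no directed cycle keeps this property and its
out-neighborhood in later steps. After at most $|V|$ steps the tournament
is transitive. This proves (ii) and (i).

If $\sigma$ has minimum cost, then $g(T)=\overline m-c$ is maximum. So
$g(T^x)=g(T)$ for every $x$, and $N[v]\subseteq T(u)$ only if
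$\sigma(u,v)=1$. For (iii), let $w\to z$ and take $x=w$ in the first
step. Since $N[z]\not\subseteq T(w)$, we arrive at an optimal model in
which $wz$ is a fill edge.
\end{proof}

An approximate solution is found by the region growing method of Garg,
Vazirani and Yannakakis \cite{GVY}.

\begin{lemma}\label{approx}
Given $G$ and $k\ge1$, we can in polynomial time either conclude that
$\ic(G)>k$ or find a model with at most $4k\ln(4k)$ fill edges.
\end{lemma}

\begin{proof}
Following \cite{SBX}, choose one pair for each non-edge, and form a graph
$\widehat G$ on the chosen pairs. Join $p$ and $q$ by a new path of
length two if they are linked, and by an edge if $p$ is linked to the
reverse of $q$. The zeros of a signing meet all odd cycles of
$\widehat G$. Conversely, $c$ vertices meeting all odd cycles give a
signing of cost at most $c$: replace each middle vertex of a path by a
neighbor, and $2$-color what remains.

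By linear programming, find nonnegative vertex weights $x_v$ of least sum
such that every odd cycle has weight at least $1$. If the sum exceeds
$k$, then $\ic(G)>k$. Otherwise pick a vertex, and let $d(v)$ be the
least weight of a path from it to $v$, both ends included. For
$0\le\rho<1/2$ the ball $\{v:d(v)\le\rho\}$ is bipartite, and its
neighbors lie in $B_\rho=\{v:d(v)-x_v\le\rho<d(v)\}$. The integral
$f(\rho)=\int_0^\rho|B_s|\,ds$ is at most the weight of the ball together
with $B_\rho$.

Some $\rho<1/2$ satisfies $|B_\rho|\le4\ln(4k)f(\rho)$. Otherwise no
$B_\rho$ is empty, so $f(1/4)\ge1/4$, and then $f(1/2)>4kf(1/4)\ge k$.
Put this $B_\rho$ into the solution, remove it and the ball, and repeat.
The solution has at most $4k\ln(4k)$ vertices, and we finish by
Theorem~\ref{sign}(ii).
\end{proof}

From now on we fix $G$, an integer $k\ge1$, and a model of $G$ with
$t\ge1$ fill edges and distinct endpoints. We put $K=2k+1$. We identify a
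vertex with its interval and write $u<v$ if $r(u)<l(v)$. The ends of fill
edges are \emph{special} vertices, and all others are \emph{ordinary}.
An ordinary vertex is adjacent to exactly the other vertices that it
meets. A pair $(u,v)$ is \emph{forward} if $u<v$ and \emph{backward} if
$v<u$. A forward pair is never linked to a backward pair. Every
definition and statement has a \emph{mirror image}, obtained by
reflecting the line and reversing all pairs.

An ordinary vertex $\alpha$ is \emph{intact} for a signing $\sigma$ if
$\sigma$ is nonzero on all pairs containing $\alpha$. If $\sigma$ has
cost at most $k$, then any $K$ ordinary vertices include an intact one.
If $\alpha$ is intact and $X$ is a connected set disjoint from
$N[\alpha]$, then $\sigma(x,\alpha)$ is the same for all $x\in X$. We
denote this value by $\sigma(X,\alpha)$.

\section{Long vertices}\label{longsec}

In this section we are given a finite set of points that contains both
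endpoints of every special vertex. It cuts the line into open intervals,
which we call \emph{windows}. A vertex with an endpoint in a window is
ordinary. A vertex is \emph{long}, of \emph{type} $(I,J)$, if it starts
in a window $I$ and ends in another window $J$. Long vertices that start
in the same window are adjacent. We call a vertex $v$ \emph{removable} if
$\ic(G-v)\le k$ implies $\ic(G)\le k$.

For long vertices $\alpha,\alpha'$ that start in the same window, or end
in the same window, we put respectively
\[
L=\{u: l(\alpha')<r(u)<l(\alpha)\},\qquad
R=\{c: r(\alpha)<l(c)<r(\alpha')\}.
\]

\begin{lemma}\label{triangle}
Let $\sigma$ be a signing of an induced subgraph of $G$, and let
$\alpha,\alpha'$ be intact long vertices starting in the same window.
Reset $\sigma(u,c)$ to $\sigma(u,\alpha)$ on all forward pairs in
$L\times L$. The result is a signing, and it satisfies
\begin{equation}\label{eq1}
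\sigma(u,c)\sigma(x,\alpha)\ge0\quad\text{if }
x<\alpha,\ u\in N[x],\ c\in L\cup N[\alpha],\ r(c)\ge r(x).
\end{equation}
\end{lemma}

\begin{proof}
We first prove (\ref{eq1}). If $c\in N[\alpha]$, then $(u,c)$ is
unchanged and linked to $(x,\alpha)$. Let $c\in L$. Since $c$ is ordinary
and $l(u)\le r(x)\le r(c)$, we have $u<c$. If $u\in L$, the new value is
$\sigma(u,\alpha)=\sigma(x,\alpha)$. Otherwise $u<\alpha'$, and $(u,c)$
is unchanged and linked to $(u,\alpha')$, whose value is
$\sigma(u,\alpha)=\sigma(x,\alpha)$.

Now let $(x,c_0)$ be a forward pair in $L\times L$, and let $(u,c)$ be
linked to it. As $c_0$ lies between $l(\alpha')$ and $l(\alpha)$, we have
$c\in L\cup N[\alpha]$ and $r(c)>r(x)$. So (\ref{eq1}) excludes a
conflict.
\end{proof}

The operation creates no new zeros. When we apply it in a window $I$ and
its mirror image in a later window $J$, neither changes a value that
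occurs in the conclusion of the other.

\begin{lemma}\label{insert}
Let $\alpha$, $\alpha'$ and the members of a set $S$ be distinct long
vertices of one type. Suppose that their closed neighborhoods form a
chain, with $N[\alpha]$ smallest and $N[\alpha']$ largest. Let $\sigma$
be a signing of $G-S$ for which $\alpha$ and $\alpha'$ are intact.
Suppose that every $v\in S$ satisfies
\begin{equation}\label{eq2}
\sigma(u,c)\sigma(x,\alpha)\ge0\quad\text{if }
x\in L,\ x<v,\ u\in N[x]\cap N[\alpha'],\ c\in R\cap N(v),
\end{equation}
as well as the mirror image of (\ref{eq2}). Then $G$ has a signing of no
greater cost.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{triangle} and its mirror image. Then put
$\sigma(x,v)=\sigma(x,\alpha)$ for $v\in S$ and $x\notin N[v]$. Linked
pairs $(x,v)$ and $(x',v')$ with $v,v'\in S$ get equal values. Pairs
$(x,v)$ and $(v',y)$ are not linked, because $N[v]$ and $N[v']$ are
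nested.

By symmetry, it remains to consider $x<v$ and a pair $(u,c)$ of $G-S$
linked to $(x,v)$. Here $c\in N[\alpha']=L\cup N[\alpha]\cup R$. If
$c\notin R$, use (\ref{eq1}). If $c\in R$ and $x$ or $u$ lies to the left
of $\alpha'$, then $(u,c)$ is linked to $(x,\alpha')$ or $(u,\alpha')$,
whose value is $\sigma(x,\alpha)$. In the remaining case use (\ref{eq2}).
\end{proof}

A \emph{group} is a set of $7k+3$ long vertices of one type. For groups
of the same type, $S\sqsubset S'$ means that every member of $S$ is
contained in every member of $S'$. In that case let $Q(S,S')$ be the
smallest axis-parallel rectangle containing the points $(l(v),r(v))$ for
$v\in S\cup S'$.

The \emph{box} of a pair $(u,c)$ is $[l(u),r(u)]\times[l(c),r(c)]$. The
boxes of linked pairs meet. We define a network $\mathcal N(S,S')$. Its
nodes are the forward pairs whose boxes meet $Q(S,S')$, and two nodes are
joined if they are linked. Nodes $(x,v)$ with $v\in S$ are
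\emph{sources}, and nodes $(v,y)$ with $v\in S$ are \emph{sinks}. The
network is \emph{wide} if it has $k+1$ node-disjoint paths from sources
to sinks.

\begin{lemma}\label{narrow}
If $S\sqsubset S'$ and $\mathcal N(S,S')$ is not wide, then a removable
vertex can be found in polynomial time.
\end{lemma}

\begin{proof}
Suppose first that no vertex ends between the first and the last left
endpoint of $S'$. Then the closed neighborhoods in $S'$ form a chain. Let
$v$ be a middle member. A signing of $G-v$ of cost at most $k$ has intact
vertices $\alpha,\alpha'\in S'$ below and above $v$. As $L=\emptyset$,
Lemma~\ref{insert} shows that $v$ is removable. By this and its mirror
image we may assume:
\begin{itemize}
\item[($*$)] If $v\in S$, $x$ is the last vertex to end before $l(v)$,
and $y$ is the first to start after $r(v)$, then $(x,v)$ is a source and
$(v,y)$ is a sink.
\end{itemize}

By Menger's Theorem, we can partition the nodes into sets $Y,\Phi,Y'$
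such that $|\Phi|\le k$, $Y$ contains no sink, $Y'$ contains no source,
and no node of $Y$ is linked to a node of $Y'$. No pair contains two
members of $S$, so $m\ge6k+3$ members occur in no node of $\Phi$. Their
closed neighborhoods form a chain. Otherwise two of them, $v$ and $v'$,
would give a source $(x,v)\in Y$ linked to a sink $(v',y)\in Y'$. List
them as $v_1,\dots,v_m$ by increasing neighborhoods.

Let $z_i$ count the nodes of $\Phi$ that have a vertex in
$N[v_{i+1}]\setminus N[v_i]$. Then $\sum z_i\le2k$. At most $2k$ indices
$h$ satisfy $z_i+\dots+z_{h-1}\ge h-i$ for some $i<h$. To see this, take
the largest such $h$, charge the indices $i+1,\dots,h$ to this sum, and
continue with the indices up to $i$. The same holds in the other
direction. Hence there is an $h$ with $k+2\le h\le m-k-1$ such that
\begin{equation}\label{eq3}
z_i+\dots+z_{j-1}\le j-i-2\qquad\text{for all } i<h<j.
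\end{equation}
We show that $v_h$ is removable.

Let $\sigma$ be a signing of $G-v_h$ of cost at most $k$. At most $k$ of
the $v_i$ with $i\ne h$ are not intact. Let $\alpha=v_i$ and
$\alpha'=v_j$ be the intact ones nearest to $v_h$ with $i<h<j$, and let
$S_0=\{v_{i+1},\dots,v_{j-1}\}$. Restricting $\sigma$ to $G-S_0$ lowers
its cost by at least $j-i-2$. Now set $\sigma$ to zero on all nodes of
$\Phi$ that have a vertex in $L\cup R$. By (\ref{eq3}), the cost is still
at most $k$. Finally, for $(u,c)\in L\times R$, put
\[
\sigma(u,c)=\sigma(u,\alpha)\ \text{ if }(u,c)\in Y,\qquad
\sigma(u,c)=\sigma(\alpha,c)\ \text{ if }(u,c)\in Y'.
\]

Let $p=(x,c_0)\in Y$ with $x\in L$ and $c_0\in R\cup S_0$. We claim that
$\sigma(u,c)\sigma(x,\alpha)\ge0$ for every pair $(u,c)$ of $G-S_0$ that
is linked to $p$ and has $c\notin L$. This is clear if $c\in N[\alpha]$.
If $c>\alpha'$, then $c_0\in R$ meets the first vertex $y$ to start after
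$r(\alpha')$. So $p$ is linked to $(\alpha',y)$, which lies in $Y'$ by
($*$), a contradiction. Thus we may assume $c\in R$, and there are three
cases.
\begin{itemize}
\item If $u<\alpha'$, then $(u,c)$ has its old value or zero, and it is
linked to $(u,\alpha')$, whose value is $\sigma(x,\alpha)$.
\item If $u\in L$, then $(u,c)\in Y\cup\Phi$, so its value is
$\sigma(x,\alpha)$ or zero.
\item If $u\in N[\alpha]$, then $(u,c)$ is a node linked both to $p$ and
to the sink $(\alpha,c)\in Y'$. So it lies in $\Phi$ and has value zero.
\end{itemize}
The claim for $c_0\in R$, with its mirror image, shows that $\sigma$ is a
signing. The claim for $c_0\in S_0$, with its mirror image, gives the
hypothesis of Lemma~\ref{insert} for $S_0$. Hence $\ic(G)\le k$.
\end{proof}

\begin{lemma}\label{wide}
Let $S_1\sqsubset\dots\sqsubset S_9$ be groups. If $\mathcal N(S_2,S_3)$
and $\mathcal N(S_7,S_8)$ are wide, then every $v\in S_5$ is removable.
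\end{lemma}

\begin{proof}
Let $(I,J)$ be the type of the groups. Let $\sigma$ be the signing
defined by a model $\mathcal M$ of $G-v$ with at most $k$ fill edges.
Unless $\mathcal M$ is mentioned, intervals, boxes and fill edges still
refer to our fixed model. Choose intact $\alpha\in S_1$ and
$\alpha'\in S_9$, and apply Lemma~\ref{triangle} and its mirror image.

If two non-adjacent vertices $w,w'$ share a point of $I$, then both are
special and contain $I$. The set $L$ is nonempty since there are sources,
and for $x\in L$ both $(w,w')$ and $(w',w)$ are linked to $(x,\alpha)$.
So $\sigma(w,w')=0$. The same holds for $J$. Thus any two vertices that
share a point of $I\cup J$ meet in $\mathcal M$. Pairs whose boxes meet
$I\times J$ were not reset, and so we obtain:
\begin{itemize}
\item[($**$)] Two pairs whose boxes share a point of $I\times J$ do not
have values $1$ and $-1$.
\end{itemize}

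Consider either network, with rectangle $Q$. No node contains $v$,
because $v$ either contains both projections of $Q$ or misses both. So
$\sigma$ is nonzero on one of the $k+1$ paths, say from $(x,v')$ to
$(v'',y)$, and it has a constant value $s$ there. Two consecutive boxes
of the path and $Q$ meet pairwise, and hence have a common point.
Therefore the boxes cover a polygonal curve in $Q$ from $(r(x),r(v'))$ to
$(l(v''),l(y))$. Extend this curve vertically to $(r(x),r(x))$ and
horizontally to $(l(y),l(y))$. Let $\Gamma$ be a simple arc within the
extended curve that joins these two points of the diagonal.

Every nonzero pair $(u,c)$ whose box meets $\Gamma$ has value $s$. On the
part covered by the path this follows from ($**$). If the box meets the
vertical part, then $u\in N[x]$, and either $c\in N[v']$ or else $c\in L$
and $r(c)\ge r(x)$. In the first case $(u,c)$ is linked to $(x,v')$. In
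the second case (\ref{eq1}) applies, with $\sigma(x,\alpha)=s$. The
horizontal part is symmetric.

Let $\Gamma_1$ and $\Gamma_2$ be the arcs obtained from
$\mathcal N(S_2,S_3)$ and $\mathcal N(S_7,S_8)$. Negating $\sigma$ if
necessary, we may take their values to be $s$ and $1$. The \emph{hook} of
a rectangle $[a_1,a_2]\times[b_1,b_2]$ is the set of points $(a,b)$ with
$a_1\le a\le b\le b_2$ such that $a\le a_2$ or $b\ge b_1$. The hooks of
$Q(S_2,S_3)$, $Q(S_4,S_6)$ and $Q(S_7,S_8)$ are disjoint and nested. The
first contains $\Gamma_1$ and the last contains $\Gamma_2$. So the two
arcs divide the half-plane $\{(a,b):a\le b\}$ into three closed regions,
which we call inner, middle and outer. The middle region contains
$Q(S_4,S_6)$, and it contains a point $(a,a)$ only if $a\in I\cup J$.

For each nonzero pair $p$ whose box meets the half-plane, put
\[
\sigma'(p)=\begin{cases}
s\sigma(p)&\text{if the box meets the inner region,}\\
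1&\text{if the box meets the middle region,}\\
\sigma(p)&\text{if the box meets the outer region.}
\end{cases}
\]
A box that meets several regions also meets the arcs between them, so the
cases agree. Zeros are kept, and backward pairs get their values by
antisymmetry. The two boxes of a nonzero fill edge share a point $(a,a)$
with $a\notin I\cup J$. Both of its values are therefore multiplied by the
same factor, and $\sigma'$ is antisymmetric. The boxes of two linked pairs
share a point, which lies in the half-plane after reversing both pairs if
necessary. The same case applies to both, so they are not in conflict.
Thus $\sigma'$ is a signing with the same zeros as $\sigma$.

Now choose new intact vertices $\alpha\in S_4$ and $\alpha'\in S_6$. The
boxes of all pairs in (\ref{eq2}) and in its mirror image meet
$Q(S_4,S_6)$, so $\sigma'$ is nonnegative on these pairs.
Lemma~\ref{insert} with $S=\{v\}$ completes the proof.
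\end{proof}

\begin{theorem}\label{long}
If there are $w$ windows and more than $450kw$ long vertices, then a
removable vertex can be found in polynomial time.
\end{theorem}

\begin{proof}
For each window, mark the $K$ first and the $K$ last to start among the
long vertices that start in it. Also mark the $K$ last to start among the
long vertices that contain it. If there are fewer than $K$ candidates,
mark them all. Do the same in the mirror image. At most $6Kw$ vertices
are marked.

An unmarked long vertex $v$ of type $(I,J)$ is \emph{right-covered} if at
least $K$ long vertices start after $l(v)$ but before $J$, and end after
$r(v)$. The mirror image of this property is \emph{left-covered}.

Suppose that $v$ has both properties, and let $\sigma$ be a signing of
$G-v$ of cost at most $k$. Choose intact long vertices $\alpha'$ and
$\alpha$ that start in $I$ before and after $v$, respectively. For each
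window between $I$ and $J$, choose an intact vertex that contains it and
starts after $l(v)$. Also choose an intact vertex among those that make
$v$ right-covered. Apart from $\alpha'$, the chosen vertices form a
connected set $H$ that starts after $l(v)$ and covers $[l(\alpha),r(v)]$.

Apply Lemma~\ref{triangle}, and put $\sigma(x,v)=\sigma(x,\alpha)$ for
$x<v$. This value equals $\sigma(x,h)$ for every $h\in H$. If $(u,c)$ is
a pair of $G-v$ linked to $(x,v)$, then either $c\in L$ and (\ref{eq1})
applies, or $(u,c)$ is linked to some $(x,h)$. So there is no conflict.
The pairs $(v,y)$ with $v<y$ are treated symmetrically. Hence $v$ is
removable.

Suppose now that no vertex has both properties. Let unmarked vertices $v$
and $v'$ have types $(I,J)$ and $(I',J')$ with $I<I'<J<J'$. Then $K$
marked vertices contain $J$ and start after $l(v')$, so $v$ is
right-covered. Hence the types of the unmarked vertices that are not
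right-covered form an outerplanar graph on the windows, and there are at
most $2w$ of them. The mirror image holds too. Since
$6K+4\cdot9(9k+3)\le450k$, we may assume that some type has $9(9k+3)$
unmarked vertices that are not right-covered.

Let $S_9$ consist of the $7k+3$ of these that start first. At most $2k$
of the others end after the first right endpoint of $S_9$. Discard them
and repeat with the rest. This yields groups
$S_1\sqsubset\dots\sqsubset S_9$, and Lemma~\ref{narrow} or
Lemma~\ref{wide} applies.
\end{proof}

\section{Short vertices}\label{shortsec}

For each special vertex $w$, we call the following vertices
\emph{distinguished}: $w$ itself, the first vertex to end after $l(w)$,
and the last vertex to start before $r(w)$. There are at most $6t$
distinguished vertices.

For a point $p$, let $G_p$ be induced by the vertices $x$ with
$r(x)\le p$. A component of $G_p$ is \emph{dirty} if it contains a
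distinguished vertex. As $p$ grows, the number of dirty components rises
only when a distinguished vertex ends, and then by one. So it falls at
most $6t$ times. The \emph{breakpoints} are the points where it falls,
their counterparts in the mirror image, and the endpoints of
distinguished vertices. There are at most $24t$ breakpoints. A
\emph{zone} is an open interval that contains none of them.

Let $Z=(p,q)$ be a zone, and let $W(Z)$ be the set of vertices that
contain $Z$. A component of $G_p$ is \emph{tied} to $Z$ if it has a
neighbor that ends in $Z$. Any two such neighbors are ordinary and
contain $p$, so all tied components merge before $q$. Hence at most one
tied component is dirty. We denote it by $D(Z)$, and put
$D(Z)=\emptyset$ if there is none.

If $D(Z)\ne\emptyset$, then every other tied component lies entirely to
its left or to its right. Those to its left are the \emph{left
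satellites} of $Z$. If $D(Z)=\emptyset$, there are no left satellites.
For a left satellite $X$, let $x(X)$ be the vertex of $X$ that ends
first, and let $a(X)$ be the vertex of $N(X)$ that ends first. Note that
$a(X)$ ends in $Z$ and is adjacent to all of $D(Z)$. Let $M(X,Z)$ be the
component of $G-W(Z)-N[x(X)]$ that contains $D(Z)$. We call $X$
\emph{harmful} for $Z$ if $M(X,Z)$ has a vertex to the right of $a(X)$.
In this case $Z$ is \emph{threatened from the left}.

A \emph{left passing edge} of $Z$ is a fill edge $wz$ such that
$z\in D(Z)$ and $w$ has a neighbor in a left satellite. Then $w\in W(Z)$.
All these notions have mirror images on the right. Let $P(Z)$ be the set
of passing edges on those sides from which $Z$ is threatened.

\begin{lemma}\label{zones}
Let $Z'\subseteq Z$ be zones, and let $X$ be a left satellite of $Z'$.

(i) $X$ is a left satellite of $Z$. Moreover $D(Z)\subseteq D(Z')$, and
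these two sets have the same distinguished vertices.

(ii) If $X$ is harmful for $Z'$, then it is harmful for $Z$.

(iii) If $wz$ is a left passing edge of $Z$, with $z\in D(Z)$, then $w$
has a neighbor in $X$.
\end{lemma}

\begin{proof}
Every distinguished vertex of $D(Z')$ ends before $Z$ and is adjacent to
$a(X)$, so it lies in $D(Z)$. As $X$ lies to the left of such a vertex,
(i) follows. Part (ii) holds because $W(Z)\subseteq W(Z')$.

If (iii) fails, then all of $X$ ends before $l(w)$. The first vertex $u$
to end after $l(w)$ is distinguished. It ends to the left of $D(Z)$,
because $w$ has a neighbor in a left satellite. It is also adjacent to
$a(X)$. So $u$ lies in a second dirty component tied to $Z$, a
contradiction.
\end{proof}

In particular $P(Z')\subseteq P(Z)$. For the rest of this section let $Z$
be a zone, and let $\alpha<\beta$ be two vertices contained in $Z$. Put
\begin{gather*}
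W=N(\alpha)\cap N(\beta),\qquad C=\{c:\alpha<c<\beta\},\\
A=N[\alpha]\setminus W,\qquad B=N[\beta]\setminus W .
\end{gather*}
Let $Z_0=(l(\alpha),l(\beta))$ and $D=D(Z_0)$. In this section $L$
denotes the union of the components to the left of $\alpha$ that are tied
to $Z_0$, that is, have a neighbor in $A$. Define $D'$ and $R$ as the
mirror images of $D$ and $L$, and let
\[
U=L\cup A\cup C\cup B\cup R .
\]
Then $N(U)\subseteq W$, every vertex of $C$ is adjacent to all of $W$,
and all special vertices of $U$ lie in $D\cup D'$. We call the components
of $G-U-W$ \emph{free}.

Let $v\in C$ contain no other interval, and let $e$ be the first vertex
to end after $l(v)$. To \emph{splice} $v$ means to delete $v$ if $e=v$,
and otherwise to contract the edge $ev$ into $e$.

\begin{lemma}\label{normal}
Let $G'$ be $G$, or arise from $G$ by splicing a vertex $v\in C$. Let
$\sigma$ be a signing of $G'$ that vanishes on $P(Z)$ and for which
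$\alpha$ and $\beta$ are intact. Then $G$ has a signing $\sigma^*$ of no
greater cost.

If $G'=G$, we can require in addition that every zero of $\sigma^*$ is a
zero of $\sigma$, that the two signings vanish on the same fill edges,
and that the following statement and its mirror image hold. If $Z$ is
threatened from the left, then $\sigma^*$ is nonzero on each forward pair
in $U\times U$ whose first vertex lies in $A$ or in a left satellite
of~$Z_0$.
\end{lemma}

\begin{proof}
We may assume that $\sigma(\alpha,\beta)=1$. The set $L\cup A$ is
connected, so $\sigma(L\cup A,\beta)=1$, and the mirror image holds too.
Comparison with the pairs that contain $\alpha$ or $\beta$ gives two
facts.
\begin{itemize}
\item[(a)] $\sigma\ge0$ on $(L\cup A)\times W$ and on
$W\times(B\cup R)$, and $\sigma=0$ on $W\times W$.
\item[(b)] If $X$ is a free component or a component of $G[L]$ or $G[R]$,
and $\sigma(X,\alpha)\ne\sigma(X,\beta)$, then $\sigma=0$ on $X\times W$.
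\end{itemize}
We keep the old value on each pair that has a vertex in $W$ or no vertex
in $U$. Here and below, an old value is used only for a pair that avoids
$C$ and has a vertex outside $A\cup B$. Such pairs are the same in $G$
and $G'$, and if two of them are linked in $G$, they are linked in $G'$.
So old values never conflict with each other. Steps 1 and 2 define
$\sigma^*$ on $U\times U$, and each is also carried out in the mirror
image. Pairs in $U\times U$ are linked only to pairs within $U\cup W$.

\emph{Step 1.} If $D\ne\emptyset$, let $\varepsilon=\sigma(D,\alpha)$,
and use the values $\varepsilon\sigma$ on $D\times(N[D]\setminus W)$.
Give the value $1$ to all remaining forward pairs in $U\times U$. Two
vertices of $N(D)$ both contain $l(\alpha)$, so they are adjacent unless
both lie in $W$. By (a) and (b), the new values therefore equal
$\varepsilon\sigma$ on all of $N[D]\times N[D]$. Hence no pair in
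$D\times D$ is in a conflict.

The pairs in $D\times N(D)$ are linked to pairs in $D\times\{\alpha\}$,
so their new values are nonnegative. Thus all forward pairs within
$U\cup W$ are nonnegative, except possibly in $D\times D$ and
$D'\times D'$. Up to symmetry, any conflict must then involve a nonzero
fill edge $zw$ with $z\in D$ and $w\in W$. In this case $\sigma(z,w)=1$
by (a), and $\varepsilon=1$ by (b).

The pair $(z',u)$ in conflict with $(z,w)$ has value $-1$, and this is
not its old value. So it is a backward pair in $U\times U$ with
$z'\in N[z]$ and $u\notin N[D]$. It follows that $u$ lies in a left
satellite $X$ of $Z_0$, and that $wz$ is a left passing edge of $Z_0$.

\emph{Step 2.} This step is performed only if $\sigma$ is nonzero on some
left passing edge of $Z_0$. Then $\varepsilon=1$. By Lemma~\ref{zones},
that edge is a left passing edge of $Z$, so $Z$ is not threatened from
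the left. We treat each left satellite $X$ of $Z_0$ in one of two ways.

Suppose that $\sigma(X,\alpha)=-1$, and let $M=M(X,Z)$. No vertex of $M$
lies to the right of $a(X)$. Give the value $-1$ to all forward pairs in
$X\times(M\cap U)$. These include the pairs $(u,z')$ with $u\in X$ found
in Step 1. Let $(x',c')$ be linked to a pair that has just been changed.
We check that its value is at most zero.
\begin{itemize}
\item If it is forward and $x'\in X$, then $c'\notin N[x(X)]$. So either
$c'\in M\cap U$ and the value is $-1$, or $c'\in W$ and the value is zero
by (b).
\item If it is forward and $x'\in N(X)$, then $c'>a(X)$. So
$c'\notin W(Z)\cup N[x(X)]$ and hence $c'\in M$, which is impossible.
\item If it is a fill edge, then $x'\in W$. Also $c'\in D\cup W$, since
$c'\in D'$ would give a vertex of $M$ to the right of $a(X)$. So (a)
applies.
\end{itemize}

Suppose that $\sigma(X,\alpha)=1$. Then restore the old values on
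$X\times N[D]$. As $N(X)\subseteq N(D)\cup W$, all pairs in
$N[X]\times N[D]$ now have their old values, and so no pair in
$X\times D$ is in a conflict. The pairs in $X\times N(D)$ are forward,
and they are nonnegative because $\sigma(X,\alpha)=1$. A negative pair
linked to one of them has its first vertex in $N[X]$. Hence it has its
old value, or else it was treated in the preceding paragraph or its
mirror image. In neither case is there a conflict.

No conflicts remain within $U\cup W$. If $G'=G$, we keep $\sigma$ on all
other pairs. The additional requirements follow from the construction,
since Step 2 is skipped on a threatened side.

\emph{Step 3.} Let $G'\ne G$. It remains to define $\sigma^*$ on
$Y\times U$ for each free component $Y$. These pairs are linked only to
pairs in $(Y\cup W)\times(U\cup W)$.

If $\sigma(Y,\alpha)=\sigma(Y,\beta)=1$, keep the old values on
$Y\times(L\cup A)$ and use the value $1$ on $Y\times(C\cup B\cup R)$.
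This causes no conflict. Indeed, $\sigma\ge0$ on $Y\times(A\cup W)$ and
on $W\times(B\cup R\cup W)$, and a vertex of $A$ with a neighbor in
$C\cup B$ is adjacent to all of $W$. The case in which both values are
$-1$ is the mirror image.

Finally, let $\sigma(Y,\alpha)\ne\sigma(Y,\beta)$. Choose a point
$\xi\in(r(\alpha),l(\beta))$ that lies in the least number $\theta$ of
vertices of $U$. For $y\in Y$ and $u\in U$, let $\sigma^*(y,u)$ be $-1$,
$0$ or $1$ according as $u$ lies to the left of $\xi$, contains $\xi$, or
lies to the right of $\xi$. If $u$ lies to the left of $\xi$, then each
vertex of $N[u]$ belongs to $L\cup A\cup W$ or is adjacent to all of $W$.
The mirror image holds too, so by (a) and (b) there is no conflict.

This creates $\theta$ zeros for each $y\in Y$, and we show that $\sigma$
had as many. The subgraph of $G'$ on $(A\cup C\cup B)\setminus\{v\}$ is
the intersection graph obtained by removing the interval $v$ and, if
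$e\ne v$, extending $e$ to $r(v)$. Outside $[l(v),r(e)]$, the number of
intervals through a point does not change. Each point of $[l(v),r(e)]$
lies in all intervals through a point just before $l(v)$. So every point
between $\alpha$ and $\beta$ still lies in at least $\theta$ intervals,
and at least $\theta$ vertices are needed to separate $\alpha$ from
$\beta$ in this subgraph. The vertices $u$ with $\sigma(y,u)=0$ form such
a separator, because $\sigma(y,\alpha)=-\sigma(y,\beta)\neq0$.
\end{proof}

The next lemma will pay for setting passing edges to zero.

\begin{lemma}\label{walk}
Let $Z'\subseteq(r(\alpha),l(\beta))$ be a zone with a harmful left
satellite $X$. If a signing of $G$ is nonzero on a left passing edge of
$Z$, then it vanishes on a forward pair in $U\times U$ whose first vertex
lies in $X\cup\{a(X)\}$.
\end{lemma}

\begin{proof}
Let $wz$ be the passing edge, with $z\in D(Z)$. Write $x=x(X)$, $a=a(X)$
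and $M=M(X,Z')$. By Lemma~\ref{zones}, $z\in M\cap D$ and $w$ has a
neighbor $x'\in X$. Let $x''\in X$ be a neighbor of $a$. As
$W\subseteq W(Z')$, we have $M\subseteq U$.

Let $c$ be the first vertex to start after $r(a)$. It starts no later
than $\beta$, so it is ordinary and adjacent to $w$. Follow a path in $M$
from $z$ until it first reaches a vertex to the right of $a$. The
preceding vertex contains $l(c)$, and so $c\in M$. Moving one vertex at a
time along paths in $X$ and in $M$, we obtain a sequence
\[
(w,z),\ (x',z),\dots,(x,z),\dots,(x,c),\dots,(x'',c),\ (a,c),\ (z,w)
\]
in which consecutive pairs are linked. Its ends have opposite nonzero
values, so one of the other pairs has value zero. All of these other
pairs have the required form.
\end{proof}

\section{Kernelization}

Our first rule is safe by the definition of a removable vertex.

\begin{krule}\label{rule1}
Delete a removable vertex found by Theorem~\ref{long}.
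\end{krule}

A \emph{run} is a zone divided by six points into seven open intervals,
its \emph{parts}, each of which contains at least $K$ vertices. For a
run, let $Z_1\subset Z_2\subset Z_3$ be the zones spanned by the middle
three, the middle five and all seven parts.

\begin{krule}\label{rule2}
If a run has $P(Z_1)=\emptyset$, splice an inclusion-minimal vertex
contained in its central part.
\end{krule}

\begin{lemma}
If $G'$ arises from $G$ by Rule~\ref{rule2}, then $\ic(G')\le k$ if and
only if $\ic(G)\le k$.
\end{lemma}

\begin{proof}
We have $\ic(G')\le\ic(G)$. Given a signing of $G'$ of cost at most $k$,
choose intact vertices $\alpha$ and $\beta$ in the third and fifth parts,
and apply Lemma~\ref{normal} with $Z=Z_1$.
\end{proof}

Now suppose that we have $2t$ disjoint runs, and that Rule~\ref{rule2}
applies to none of them. In each run, the set of sides from which $Z_i$
is threatened is nonempty, and it can only grow with $i$. So we can
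choose $(Z',Z)$ equal to $(Z_1,Z_2)$ or $(Z_2,Z_3)$ such that $Z'$ and
$Z$ are threatened from the same sides. We have $P(Z)\ne\emptyset$.

We use the Expansion Lemma \cite{Tho}, in the following form (see
\cite{book}). Let a bipartite graph have sides $\mathcal A$ and
$\mathcal B\ne\emptyset$, with $|\mathcal B|\ge2|\mathcal A|$ and no
isolated vertex in $\mathcal B$. Then one can find in polynomial time
nonempty sets $F\subseteq\mathcal A$ and $\mathcal Z\subseteq\mathcal B$
such that $N(\mathcal Z)\subseteq F$ and each member of $F$ is assigned
two neighbors in $\mathcal Z$, all of these being distinct. We take for
$\mathcal A$ the $t$ fill edges and for $\mathcal B$ the $2t$ chosen
zones $Z$, and we join $Z$ to the members of $P(Z)$.

\begin{krule}\label{rule3}
In this situation, add one member of $F$ to $G$ as an edge, and decrease
$k$ by one.
\end{krule}

\begin{lemma}
If $f\in F$, then $\ic(G+f)\le k-1$ if and only if $\ic(G)\le k$.
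\end{lemma}

\begin{proof}
One direction follows from $\ic(G)\le\ic(G+f)+1$. For the other, let
$\sigma$ be a signing of $G$ of minimum cost, at most $k$. Let $F_1$ be
the set of members of $F$ on which $\sigma$ is nonzero. For each
$Z\in\mathcal Z$, choose intact vertices $\alpha,\beta$ in the two
outermost parts of $Z$.

Consider the $2|F_1|$ zones assigned to members of $F_1$. For each of
them, Lemma~\ref{walk} or its mirror image provides a forward pair on
which $\sigma$ vanishes. We call this pair the \emph{witness} of the zone.

Two zones cannot obtain the same witness from Lemma~\ref{walk} itself.
Indeed, let $Z$ lie to the left of $\widetilde Z$, with satellites $X$
and $\widetilde X$. The set $X\cup\{a(X)\}\cup D(Z)$ is connected, ends
before $\widetilde Z$, and contains a distinguished vertex. So it is
disjoint from $\widetilde X\cup\{a(\widetilde X)\}$. The same holds in
the mirror image. Hence there are at least $|F_1|$ distinct witnesses.

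Set $\sigma$ to zero on $F_1$, and then apply Lemma~\ref{normal} with
$G'=G$ to each zone of $\mathcal Z$ in turn. Throughout, the chosen
vertices stay intact and the signing vanishes on $F$. Each witness
becomes nonzero when its zone is treated, if not before, and it stays
nonzero. The final signing therefore has minimum cost and vanishes on
$f$. Now apply Theorem~\ref{sign}(iii).
\end{proof}

\begin{theorem}\label{count}
Let $k\ge1$, and let a model of $G$ with $t\ge1$ fill edges be given. If
$|V|>10^5\,tk$, then an application of one of the Kernelization Rules
\ref{rule1}, \ref{rule2} and \ref{rule3} can be found in polynomial time.
\end{theorem}

\begin{proof}
The breakpoints cut the line into at most $25t$ zones. Scan each of them
from left to right, and make a further cut as soon as the current open
piece contains $K$ vertices. Call such a piece \emph{full}. Every piece
contains at most $K$ vertices, and in each zone all pieces but the last
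are full.

Suppose that there are at least $164t=7\cdot2t+6\cdot25t$ full pieces.
Then they form $2t$ disjoint runs, and Rule~\ref{rule2} or
Rule~\ref{rule3} applies.

Otherwise there are at most $189t$ pieces, and we take them as the
windows of Section~\ref{longsec}. At most $24t$ vertices have an endpoint
at a breakpoint, and at most $189tK\le567tk$ vertices lie inside windows.
All other vertices are long. There are more than $450k\cdot189t$ of them,
so Rule~\ref{rule1} applies.
\end{proof}

\begin{corollary}\label{main}
PAGV has a deterministic kernel with $O(k^2\log k)$ vertices and
parameter at most $k$.
\end{corollary}

\begin{proof}
If $k=0$, test whether $G$ is an interval graph. Otherwise use
Lemma~\ref{approx}. If it shows that $\ic(G)>k$, or returns a model with
at most $k$ fill edges, the answer is known. If not, we have a model with
$1\le t\le4k\ln(4k)$. When $|V|\le10^5\,tk$, output the current instance.
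Otherwise apply a rule by Theorem~\ref{count} and start again. Each rule
decreases $|V|$ or $k$, and increases neither.
\end{proof}

\begin{remark}
The kernel is described by a model and its fill edges, which takes
$O(k^2\log^2k)$ bits. The logarithm in Corollary~\ref{main} comes only
from Lemma~\ref{approx}. We do not know whether it can be removed, or
whether PAGV has a kernel with $O(k)$ vertices.
\end{remark}

\section{Co-bipartite graphs}

A graph is \emph{co-bipartite} if its vertices can be partitioned into
two cliques. PAGV remains NP-complete on these graphs \cite{Yan}, and the
results of Bessy and Perez \cite{BP} give a kernel with $O(k^2)$ vertices
for them. Here Theorem~\ref{sign}(iii) leads to a linear bound.

\begin{theorem}\label{cobip}
On co-bipartite graphs, PAGV has a kernel with at most $4k$ vertices.
\end{theorem}

\begin{proof}
Let $A$ and $B$ be the two cliques. Let $H$ be the graph on the pairs in
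$A\times B$ in which $(a,b)$ and $(a',b')$ are adjacent if $ab'$ and
$a'b$ are edges of $G$. Any two pairs in $A\times B$ are linked, so up to
negation a signing is nonnegative on $A\times B$. Conflicts then
correspond to edges of $H$. By Theorem~\ref{sign}(i), $\ic(G)$ is the
least size of a vertex cover of $H$.

Discard the isolated vertices of $H$, and compute an optimal fractional
vertex cover with values in $\{0,\frac12,1\}$. By the theorem of
Nemhauser and Trotter \cite{NT}, this takes polynomial time, and the
vertices of value $1$ lie in a minimum vertex cover. If the total value
exceeds $k$, the answer is no. Otherwise, if $H$ has more than $2k$
vertices, some vertex has value $0$, and its neighbors have value $1$.
By Theorem~\ref{sign}(iii), we may add one of these neighbors to $G$ as
an edge, decrease $k$, and start again.

In the end $H$ has at most $2k$ vertices, which involve at most $4k$
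vertices of $G$. Deleting all other vertices of $G$ leaves the edges of
$H$ unchanged, and so it preserves $\ic(G)$.
\end{proof}

\end{document}
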